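# The sharp threshold for bias in prime number races with many contestants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assume GRH and LI. Feuerverger and Martin asked how fast $n$ may grow with $q$ if every $n$-way prime number race modulo $q$ is to remain asymptotically fair. The transition was known to lie between $\log q/(\log\log q)^4$ and $\log q$. We give a necessary and sufficient condition, valid for every sequence of moduli. The threshold depends on the divisors of $q$: it is $\log q/\log\log\log q$ for primes and $\log q/\log\log q$ for powers of $2$. We also determine the order of magnitude of the extreme logarithmic biases for all $n\le q^{1/4}$, with exact constants in several regimes.

## 1. Introduction

Let $a_1,\dots,a_n$ be distinct reduced residues modulo $q$. Write $\delta=\delta(q;a_1,\dots,a_n)$ for the logarithmic density of the set of $x$ with
$$\pi(x;q,a_1)>\pi(x;q,a_2)>\dots>\pi(x;q,a_n).$$

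**Throughout we assume GRH and LI**, as do all the earlier results on $\delta$ quoted below. LI is the hypothesis that the nonnegative ordinates of the nontrivial zeros of primitive Dirichlet $L$-functions are linearly independent over $\mathbb Q$. Under these hypotheses Rubinstein and Sarnak [RS] proved that $\delta$ exists and is positive.

Taking extrema over all $n$-tuples, put
$$\beta^+(q,n)=\log\max\,(n!\,\delta),\qquad \beta^-(q,n)=-\log\min\,(n!\,\delta).$$
Both are nonnegative. The $n$-way races are *asymptotically fair* if $\delta\sim1/n!$ uniformly over all tuples, that is, if $\beta^\pm\to0$. We write $\log_2=\log\log$ and $\log_3=\log\log\log$.

### Previous results

Rubinstein and Sarnak proved fairness for fixed $n$ as $q\to\infty$. Feuerverger and Martin [FeM] asked how far this persists when $n$ grows with $q$, and whether it eventually fails.

- Lamzouri proved fairness for $n=o(\sqrt{\log q})$ in [L1], and $\beta^\pm\asymp_n1/\log q$ for fixed $n\ge3$ in [L2].
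- Harper and Lamzouri [HL] proved $\beta^\pm\ll n(\log n)^4/\log q$ for $n\le\log q/(\log_2q)^4$.
- Ford, Harper and Lamzouri [FHL] proved $\beta^\pm\gg\min(n,\varphi(q)^{1/50})/\log q$ for large $n$.

So the transition lies between $\log q/(\log_2q)^4$ and $\log q$. Leung [Le] located the threshold for an analogous race between short intervals, and left the sharpening of the transition for residue classes open.

### New results

For real $x\ge3$ define
$$H(x)=\max_{d\mid q}\ \min(1,x/d)\log d,\qquad \lambda(x)=\log_2x+H(x).$$
The function $H$ depends on $q$. It is continuous and nondecreasing, and $0\le H(x)\le\log x$.

**Theorem 1.** *Let $q\to\infty$ along any sequence, and let $3\le n=n(q)\le\varphi(q)$. The $n$-way races are asymptotically fair if and only if*
$$n\,\lambda(n)=o(\log q).$$
*Moreover, $\max(n!\,\delta)\to1$ if and only if $n=o(\log q/\log_3q)$.*

For prime moduli, fairness therefore holds exactly when $n=o(\log q/\log_3q)$. The condition $n=o(\log q/\log_2q)$ is sufficient for all moduli and necessary for powers of $2$. The condition $n=o(\log q)$ is never sufficient.

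**Theorem 2.** *For large $q$, uniformly for $3\le n\le q^{1/4}$,*
$$\beta^+(q,n)\asymp\frac{n\log_2n}{\log q},\qquad \beta^-(q,n)\asymp\frac{n\,\lambda(n)}{\log q}.$$

**Theorem 3.** *Let $n\to\infty$ with $n=q^{o(1)}$.*

(a) *If $H(n)\le\sqrt{\log q}$, for instance if $q$ is prime or $n\le e^{\sqrt{\log q}}$, then*
$$\beta^+(q,n)\sim\frac n{\log q}\Big(\log_2n-\frac12\sum_{p\mid q,\ p\le\log n}\frac{\log p}p\Big).$$

(b) *If $H(n)=o(\log_2n)$, for instance if $q$ is prime, then $\beta^-(q,n)\sim n\log_2n/\log q$.*

(c) *If $q$ runs through the powers of a fixed prime, then $\beta^-(q,n)\sim n\log n/(2\log q)$.*

For example, let $q$ be prime and $n\sim t\log q/\log_3q$ with $t>0$ fixed. Then the extreme values of $n!\,\delta$ tend to $e^{t}$ and $e^{-t}$. For $q=2^k$ and $n\sim t\log q/\log_2q$, they tend to $1$ and $e^{-t/2}$.

These theorems rest on a formula for each individual race. Let $Z$ be a standard Gaussian vector in $\mathbb R^n$, and let $Z^\downarrow$ be its decreasing rearrangement. Let $r_{ij}$ be the correlation of the variables $X(a_i)$ and $X(a_j)$ defined in (1) below.

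**Theorem 4.** *For large $q$, uniformly over all $n$-tuples with $3\le n\le q^{1/4}$,*
$$\delta=\frac1{n!}\exp\Big(\sum_{i<j}r_{ij}\,\mathbb E\big[Z_i^\downarrow Z_j^\downarrow\big]+O\Big(\frac{n\lambda(n)^2}{\log^2q}\Big)\Big).$$

This is an asymptotic formula for $\delta$ whenever $n=o((\log q/\log_2q)^2)$, well past the threshold. For $n>q^{1/4}$ we prove only the lower bounds that follow from Theorem 2 by monotonicity, which suffice for Theorem 1.

### Method

Our starting point is the mechanism used by Sedrati [S] over function fields, following Lamzouri [L2] and Fiorilli–Martin [FiM]. For fixed $n\ge 3$, the main bias is a linear form in the covariances, and an explicit formula evaluates these in terms of conductors and $L'/L(1,\chi)$. We show that this linear form exponentiates when $n$ grows, and we then solve the resulting extremal problem.

The upper bounds use moments of prime sums and the entropy argument familiar from Han's inequality and edge isoperimetry. The constructions use multiplicative boxes, as in Gál's work on GCD sums [G], and congruence subgroups. Adding up many pairwise repulsions to strengthen a bias is also the strategy of [Le].

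**Conventions.** The modulus $q$ is large, $\mathcal L=\log q$, $G=(\mathbb Z/q\mathbb Z)^\times$ and $N=\varphi(q)$. Implied constants are absolute unless indicated, and $x_0$ is a large absolute constant. Norms are Euclidean or operator norms.

## 2. The covariance form

By [RS] (see [HL, §2]), $\delta=\mathbb P(X(a_1)>\dots>X(a_n))$, where
$$X(a)=-C(a)+\sum_{\chi\ne\chi_0}\sum_{\gamma_\chi>0}\frac{2\operatorname{Re}(\chi(a)U_{\gamma_\chi})}{\sqrt{1/4+\gamma_\chi^2}}.\tag{1}$$
Here $\gamma_\chi$ runs over ordinates of nontrivial zeros of $L(s,\chi)$, and the $U_{\gamma_\chi}$ are independent and uniform on the unit circle. The shift $C(a)=-1+\#\{c\in G:c^2=a\}$ satisfies $|C(a)|\le q^{o(1)}$.

For a function $h$ on the characters and a nonzero $f:G\to\mathbb R$, put
$$\check h(c)=\frac1N\sum_\chi h(\chi)\chi(c),\qquad \langle h\rangle=\check h(1),\qquad \langle h\rangle_f=\frac1{N\|f\|^2}\sum_\chi h(\chi)\Big|\sum_af(a)\chi(a)\Big|^2.$$
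By Parseval, $\langle\cdot\rangle_f$ is an average with respect to a probability measure. Define
$$Q_h(f)=\langle h\rangle_f-\langle h\rangle=\frac1{\|f\|^2}\sum_{a\ne a'}\check h(a/a')f(a)f(a').$$
Call $f$ *$x$-sparse* if its support has at most $x$ elements. For such $f$, Cauchy–Schwarz gives
$$\langle h\rangle_f\le x\langle h\rangle\qquad(h\ge0).\tag{2}$$

Set $b(\chi_0)=0$. For $\chi\neq\chi_0$ set $b(\chi)=\sum_{\gamma_\chi}(1/4+\gamma_\chi^2)^{-1}$, summed over ordinates of both signs. From (1),
$$\operatorname{Cov}(X(a),X(a'))=N\check b(a/a').$$
Put $v=\langle b\rangle$. For $A\subset G$, let $\kappa(A)$ be the maximum of $|Q_b(f)|$ over $f$ supported on $A$. If $A=\{a_1,\dots,a_n\}$ and $\Sigma=I+D=(r_{ij})$ is the correlation matrix, then
$$f^TDf=\|f\|^2Q_b(f)/v,\qquad\|D\|=\kappa(A)/v.\tag{3}$$

Let $\chi^*$ modulo $q^*$ be the primitive character inducing $\chi$. For $\chi\ne\chi_0$, the classical explicit formula [L2, Lemma 3.1] gives
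$$b(\chi)=\log q^*+2\operatorname{Re}\frac{L'}{L}(1,\chi^*)+O(1).$$
Under GRH, $\sum_{m\le y}\Lambda(m)\chi^*(m)\ll\sqrt y\log^2(qy)$. So the series for $L'/L(1,\chi^*)$ may be restricted to primes $p\le\mathcal L^4$ with error $O(1)$. Hence $b=\mathcal L-\ell-\rho-\sigma+O(1)$, where
$$\ell(\chi)=\log\frac q{q^*},\qquad \rho(\chi)=2\operatorname{Re}\sum_{\substack{p\le\mathcal L^4\\p\mid q}}\frac{\chi^*(p)\log p}p,\qquad \sigma(\chi)=2\operatorname{Re}\sum_{\substack{p\le\mathcal L^4\\p\nmid q}}\frac{\chi(p)\log p}p.$$
Both $\rho$ and $\sigma$ are $O(\log\mathcal L)$. At $\chi_0$ the formula for $b$ holds with error $O(\log\mathcal L)$, which is negligible by (2). Thus, for every $q^{1/4}$-sparse $f$,
$$Q_b(f)=-Q_\ell(f)-Q_\rho(f)-Q_\sigma(f)+O(1).\tag{4}$$

For $d\mid q$ let $G_d=\{c\in G:c\equiv1\bmod q/d\}$, so $|G_d|\le d$. If $p^\nu\Vert q$, then $|G_{p^j}|=p^j$ for $j<\nu$, and $|G_{p^\nu}|=\varphi(p^\nu)$. We call the cosets of $G_{p^\nu}$ the *$p$-fibres*. In Chinese remainder coordinates, only the $p$-coordinate varies along a $p$-fibre.

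We have $q^*\mid q/d$ exactly when $\chi$ is trivial on $G_d$. Therefore $\ell=\sum_{p\mid q}\ell_p$, where
$$\ell_p(\chi)=\log p\sum_{j=1}^\nu\mathbf 1[\chi|_{G_{p^j}}=1],\qquad \check\ell_p=\log p\sum_{j=1}^\nu\frac{\mathbf 1_{G_{p^j}}}{|G_{p^j}|},\qquad\langle\ell_p\rangle=\frac{\log p}{p-1}.\tag{5}$$
In particular $\langle\ell\rangle\ll\log\mathcal L$, and so $v\sim\mathcal L$.

If $p\mid q$ and $\chi^*(p)\ne0$, then $\ell_p(\chi)\ge\log p$. Hence
$$|\rho|\le\sum_{p\mid q}\frac2p\,\ell_p,\qquad\langle\rho\rangle=O(1).\tag{6}$$

Finally, orthogonality shows that $\check\ell_p$, $\check\sigma$ and $\check\rho$ are nonnegative. For $\check\rho$, note that $\sum_\chi\chi(c)\chi^*(p)=\sum_{\psi\bmod q/p^\nu}\psi(cp)\ge0$. Consequently
$$Q_{\ell_p}(f),\ Q_\rho(f),\ Q_\sigma(f)\ge0\qquad\text{whenever }f\ge0.\tag{7}$$

## 3. Upper bounds for the covariance form

**Lemma 5.** *If $f$ is $q^{1/4}$-sparse, then $-(\frac14+o(1))\mathcal L\le Q_b(f)\le O(\log\mathcal L)$. In particular $\|D\|\le1/3$ when $n\le q^{1/4}$.*

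*Proof.* By (4), $Q_b(f)=-\langle\ell\rangle_f+O(\log\mathcal L)$. At most $d$ characters have conductor $d$, so $\langle e^\ell\rangle\le q\tau(q)/N=q^{o(1)}$, where $\tau$ is the divisor function. Jensen's inequality and (2) give
$$0\le\langle\ell\rangle_f\le\log\langle e^\ell\rangle_f\le(\tfrac14+o(1))\mathcal L.\qquad\square$$

In the rest of this section, $x_0\le x\le q^{1/4}$. Put
$$S_0(x)=\sum_{\substack{p\le\log x\\p\nmid q}}\frac{\log p}p,\qquad S_1(x)=\sum_{\substack{p\le\log x\\p\mid q}}\frac{\log p}p,\qquad\mathcal E(x)=\log_3x+\frac{\log x}{\mathcal L}\log_2x.$$
Mertens' theorem gives $S_0(x)+S_1(x)=\log_2x+O(1)$.

**Lemma 6.** *If $f$ is $x$-sparse, then $|Q_\sigma(f)|\le2S_0(x)+O(\mathcal E(x))$.*

*Proof.* We have $\langle\sigma\rangle=0$, so $Q_\sigma(f)=\langle\sigma\rangle_f$. Let
$$k=\min\big(\lceil\log x\rceil,\ \lfloor\mathcal L/(5\log\mathcal L)\rfloor\big),\qquad y=x^{1/k}\log x\,\log_2x.$$
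If $k<\lceil\log x\rceil$, then $\log\mathcal L\ll\log_2x$. So in either case $\log(y/\log x)\ll\mathcal E(x)$ and $\log y\ll\log_2x$. The primes $p\le y$ therefore contribute at most $2S_0(x)+O(\mathcal E(x))$ in absolute value.

Let $P(\chi)=\sum_{y<p\le\mathcal L^4}\chi(p)(\log p)/p$. Since $\mathcal L^{4k}<q$, orthogonality and unique factorization give
$$\langle|P|^{2k}\rangle\le k!\Big(\sum_{p>y}\frac{\log^2p}{p^2}\Big)^k.$$
By Hölder's inequality and (2), $\langle|P|\rangle_f\ll x^{1/(2k)}\sqrt{k(\log y)/y}\ll1$. $\square$

For the conductor term we use entropy. Choose $\xi\in G$ at random with law $f^2/\|f\|^2$. Let $h_p(f)$ be the Shannon entropy of the $p$-coordinate of $\xi$, conditional on all its other coordinates. Conditioning reduces entropy, so the chain rule gives, for $x$-sparse $f$,
$$\sum_{p\mid q}h_p(f)\le\operatorname{Ent}(\xi)\le\log x.\tag{8}$$

**Lemma 7.** *If $f$ is $x$-sparse, then $|Q_\ell(f)|+|Q_\rho(f)|\ll1+H(x)$.*

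*Proof.* We first show that
$$\langle\ell_p\rangle_f\ll\frac{\log p}p+h_p(f).\tag{9}$$
Both $\langle\ell_p\rangle_f$ and $h_p(f)$ are averages of the same quantities for the restrictions of $f$ to the $p$-fibres, weighted by squared norms. So we may assume that $f$ is a unit vector supported on one fibre.

Let $f_1\ge f_2\ge\cdots$ be the absolute values of its entries. Since $f_i^2\le1/i$, we have $h_p(f)\ge\sum_if_i^2\log i$.

Let $\Pi_j$ be the orthogonal projection given by averaging over cosets of $G_{p^j}$. By (5), $\langle\ell_p\rangle_f=\log p\sum_j\|\Pi_jf\|^2$. Put $m=|G_{p^j}|\ge p^j/2$, and split $f$ into its $m$ largest entries and the rest. This gives
$$\|\Pi_jf\|^2\le\frac2m\Big(\sum_{i\le m}f_i\Big)^2+2\sum_{i>m}f_i^2\le\frac4m+8\sum_{i\ge2}f_i^2\min\big(1,\sqrt{i/m}\big).$$
The last step uses the Cauchy–Schwarz bound $(\sum_{2\le i\le m}f_i)^2\le2\sqrt m\sum_{2\le i\le m}\sqrt i\,f_i^2$.

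For $i\ge2$,
$$\log p\sum_{j\ge1}\min\big(1,\sqrt{2i/p^j}\big)\ll\log i.$$
Indeed, the terms with $p^j\le2i$ contribute at most $\log 2i$. If $w$ is the least power of $p$ exceeding $2i$, the remaining terms contribute $O(\sqrt{2i/w}\,\log w)=O(\log i)$. Summing the bound for $\|\Pi_jf\|^2$ over $j$ proves (9).

Now write $\ell=\ell'+\ell''$, where $\ell'$ collects the primes $p\le x$. By (8) and (9), $\langle\ell'\rangle_f\ll\log x$. Let $q_0$ be the largest divisor of $q$ composed of primes $p\le x$.

- If $q_0\le x$, then $\ell'\le\log q_0\le H(x)$.
- If $q_0>x$, then $q$ has a divisor in $[\sqrt x,x]$. Take a prime factor in that range if there is one, and otherwise multiply prime factors of $q_0$ until the product reaches $\sqrt x$. Thus $H(x)\ge\frac12\log x$.

In both cases $0\le\langle\ell'\rangle_f\ll H(x)$. Taking $f$ to be a point mass gives the same bound for $\langle\ell'\rangle$.

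Two distinct points share a $p$-fibre for at most one $p$. By (5), each off-diagonal entry of $\check\ell''$ is therefore either zero or at most $(\log p)/(p-1)\le 2H(x)/x$, for some $p\mid q$ with $p>x$. So $|Q_{\ell''}(f)|\le2H(x)$.

Finally, (6) and (2) give
$$|\langle\rho\rangle_f|\le\langle\ell'\rangle_f+2x\sum_{p>x}\frac{\log p}{p(p-1)}\ll H(x)+1.\qquad\square$$

Lemmas 6 and 7, together with (4), give
$$\kappa(A)\ll\lambda(x)\qquad\text{whenever }|A|\le x,\quad 3\le x\le q^{1/4}.\tag{10}$$
For $x<x_0$, apply the lemmas at $x_0$.

For the Gaussian order statistics there is a better one-sided bound.

**Lemma 8.** *Let $x_0\le n\le q^{1/4}$. Define $f$ on $A=\{a_1,\dots,a_n\}$ by $f(a_i)=Z_i^\downarrow$, and extend it by zero. Then*
$$\mathbb E\big[\|f\|^2Q_b(f)\big]\le n\big(2S_0(n)+S_1(n)+O(\mathcal E(n))\big).$$

*Proof.* Let $A_p$ be the set of points of $A$ whose $p$-fibre contains another point of $A$. Applying (8) to $\mathbf 1_A$ gives $\sum_p|A_p|\le n\log n/\log2$.

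The matrix $(\check\ell_p(a/a'))$ is positive semidefinite and block diagonal over the $p$-fibres. Its diagonal entries equal $(\log p)/(p-1)$. Hence
$$-\|f\|^2Q_{\ell_p}(f)\le\frac{\log p}{p-1}\sum_{a\in A_p}f(a)^2.$$
By (6), $Q_\ell+Q_\rho\ge\sum_{p\mid q}(1-2/p)Q_{\ell_p}-O(1)$. In view of (4) and Lemma 6, it suffices to show that
$$\sum_{p\mid q}\frac{\log p}{p-1}\,\mathbb E\sum_{a\in A_p}f(a)^2\le n\big(S_1(n)+O(\log_3n)\big).$$

Put $y=\log n\,(\log_2n)^2$. The primes $p\le y$ satisfy this bound because $\mathbb E\|f\|^2=n$. For $p>y$ we use
$$\mathbb E\sum_{a\in A_p}f(a)^2\le4|A_p|\log p+n\,\mathbb E\big[Z_1^2\mathbf 1_{Z_1^2>4\log p}\big]\ll|A_p|\log p+\frac np.$$
These primes contribute $\ll n\log n\,(\log y)^2/y+n\ll n$. $\square$

## 4. A formula for the density

In this section $2\le n\le q^{1/4}$, so $\|D\|\le1/3$. Let $\phi_\Sigma$ be the centred Gaussian density with covariance $\Sigma$. Let $P_\Sigma$ be its integral over the cone $\{x_1>\dots>x_n\}$.

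**Lemma 9.** $\log(n!\,P_\Sigma)=\frac12\mathbb E[(Z^\downarrow)^TDZ^\downarrow]+O(n\|D\|^2)$.

*Proof.* Put $K=I-\Sigma^{-1}$ and $F(z)=\frac12(z^\downarrow)^TKz^\downarrow$. The vector $Z^\downarrow$ has density $n!\,\phi_I$ on the cone, so
$$n!\,P_\Sigma=(\det\Sigma)^{-1/2}\,\mathbb Ee^{F(Z)}.$$
Since $\operatorname{tr}D=0$, we have $\log\det\Sigma=O(n\|D\|^2)$. Also $\|K\|\le\frac32\|D\|\le\frac12$ and $\|K-D\|\le\frac32\|D\|^2$.

For locally Lipschitz $F$, the Maurey–Pisier inequality [P, Theorem 2.2] gives
$$\mathbb Ee^{F(Z)-\mathbb EF(Z)}\le\mathbb E\exp\big(\tfrac{\pi^2}8\|\nabla F(Z)\|^2\big).$$
Sorting is $1$-Lipschitz, so $\|\nabla F(z)\|\le\|K\|\,\|z\|$ almost everywhere. Together with Jensen's inequality, this gives
$$1\le\mathbb Ee^{F(Z)-\mathbb EF(Z)}\le\big(1-\tfrac{\pi^2}4\|K\|^2\big)^{-n/2}=e^{O(n\|D\|^2)}.$$
Replacing $K$ by $D$ in $\mathbb EF(Z)$ costs $O(n\|D\|^2)$. $\square$

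We next need a Gaussian approximation with small *relative* error. In [FHL] such an approximation is obtained by Lindeberg's method. We use Cramér's exponential tilting, which gives a longer range.

**Lemma 10.** *The vector $(X(a_i))_{i\le n}$ has a density, and $\delta=(1+O(q^{-1/5}))P_\Sigma$.*

*Proof.* Put $V=Nv$, $W=V/(16n)$ and $R=\sqrt n\,\mathcal L$. Then $R^4/W\ll q^{-1/5}$.

Let $Y$ have coordinates $(X(a_i)+C(a_i))/\sqrt V$. Enumerate the pairs $(\chi,\gamma_\chi)$ in (1) by $j$, and write $Y=\sum_jY^{(j)}$ accordingly. For $t\in\mathbb R^n$,
$$t\cdot Y^{(j)}=\sqrt{u_j(t)}\cos(\theta_j+\alpha_j(t)),\qquad u_j(t)=\frac{4\,|\sum_it_i\chi_j(a_i)|^2}{V(1/4+\gamma_j^2)},$$
where the $\theta_j$ are independent uniform angles and the $\alpha_j(t)$ are deterministic. We have
$$u_j(t)\le\|t\|^2/W,\qquad\|t\|^2\le\sum_ju_j(t)=2t^T\Sigma t\le3\|t\|^2.\tag{11}$$
For $z\in\mathbb C^n$, put $M_j(z)=\mathbb Ee^{z\cdot Y^{(j)}}$ and $M(z)=\prod_jM_j(z)=\mathbb Ee^{z\cdot Y}$.

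*Step 1: small arguments.* Let $z=t+is$ with $\|t\|,\|s\|\le3R$. Each $Y^{(j)}$ is symmetric, so Taylor expansion gives
$$\log M_j(z)=\tfrac12\mathbb E(z\cdot Y^{(j)})^2+O\big((u_j(t)+u_j(s))^2\big).$$
Summing over $j$ and using (11),
$$M(z)=\exp\big(\tfrac12z^T\Sigma z+O(q^{-1/5})\big).\tag{12}$$

*Step 2: decay.* Let $\|t\|\le3R$, so that $u_j(t)\le1$. Let $s$ be arbitrary, and put $u=u_j(s)$. Then
$$\frac{M_j(t+is)}{M_j(t)}=\frac1{2\pi}\int_0^{2\pi}\psi(\theta)e^{i\sqrt u\cos\theta}\,d\theta,$$
where $\psi$ has mean $1$, $e^{-2}\le\psi\le e^2$ and $|\psi'|\le e^2$.

Splitting off the constant $e^{-2}$ from $\psi$ bounds the modulus of this ratio by $1-e^{-2}(1-|J_0(\sqrt u)|)$. The Bessel function $J_0$ satisfies $1-|J_0(\sqrt u)|\gg\min(u,1)$. The modulus is also $O(u^{-1/4})$: remove intervals of length $u^{-1/4}$ around the stationary points and integrate by parts. Together these bound it by $(1+u)^{-c}$ for an absolute $c>0$.

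By concavity of the logarithm and (11), $\sum_j\log(1+u_j(s))\ge W\log(1+\|s\|^2/W)$. Therefore
$$|M(t+is)|\le M(t)\,(1+\|s\|^2/W)^{-cW}.$$
We have $cW/2\ge n$ and $(1+\|s\|^2/W)^n\ge\prod_i(1+s_i^2/W)$. It follows that
$$\int_{\|s\|>R}\frac{|M(t+is)|}{M(t)}\,ds\le(1+R^2/W)^{-cW/2}(\pi\sqrt W)^n\le e^{-cR^2/4+n\mathcal L}\ll q^{-1}.\tag{13}$$

*Step 3: inversion.* By Step 2, $Y$ has a continuous density $p_Y$. For $\|t\|\le3R$, Fourier inversion for the tilted measure gives
$$p_Y(x)=(2\pi)^{-n}\int_{\mathbb R^n}M(t+is)e^{-(t+is)\cdot x}\,ds.$$
For $\|x\|\le2R$ choose $t=\Sigma^{-1}x$. With $z=t+is$,
$$\tfrac12z^T\Sigma z-z\cdot x=-\tfrac12x^T\Sigma^{-1}x-\tfrac12s^T\Sigma s.$$
The integral of $e^{-s^T\Sigma s/2}$ over $\mathbb R^n$ is at least $1$, and the region $\|s\|>R$ contributes $O(q^{-1})$ to it. So (12) and (13) give
$$p_Y(x)=(1+O(q^{-1/5}))\,\phi_\Sigma(x)\qquad(\|x\|\le2R).$$

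*Step 4: the mean and the tails.* We have $(X(a_i))_i/\sqrt V=Y-\mu$, where $R\|\mu\|\le nq^{-1/2+o(1)}\ll q^{-1/5}$. Hence the density of $Y-\mu$ is also $(1+O(q^{-1/5}))\phi_\Sigma$ on the ball of radius $R$.

For real $t$ we have $M_j(t)\le e^{u_j(t)/4}$, so $M(t)\le e^{\|t\|^2}$. Thus
$$\mathbb Ee^{\|Y\|^2/8}=\mathbb EM(Z/2)\le2^{n/2}.$$
The same bound holds for a Gaussian vector with covariance $\Sigma$. So the law of $Y-\mu$ and the Gaussian law each put mass at most $2^{n/2}e^{-n\mathcal L^2/32}$ outside the ball. This is $O(q^{-1}P_\Sigma)$, because $P_\Sigma\ge e^{-O(n\mathcal L)}$ by Lemma 9. Integrating over the cone completes the proof. $\square$

Combining Lemmas 9 and 10, we obtain
$$\log(n!\,\delta)=\tfrac12\mathbb E\big[(Z^\downarrow)^TDZ^\downarrow\big]+O\Big(\frac{n\kappa(A)^2}{\mathcal L^2}+q^{-1/5}\Big).\tag{14}$$
With (10), this proves **Theorem 4**.

## 5. Constructing biased races

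We first show that any small pattern of signs can be enlarged to a race.

**Lemma 11.** *For each $\varepsilon\in(0,1)$ there is $\eta\in(0,1)$ with the following property. Let $n\le q^{1/4}$, let $T\subset G$ satisfy $1\le|T|\le\eta n$, and let $g:T\to\{\pm1\}$. Then some $n$-tuple satisfies*
$$\frac{2v}n\log(n!\,\delta)=Q_b(g)+O\Big(1+\varepsilon\kappa(T)+\frac{\kappa(T)^2}{\mathcal L}\Big),$$
*with an absolute implied constant.*

*Proof.* Let $m=\lfloor n/(2|T|)\rfloor$. Choose $2m$ multiplicative translates of $T$ and $n-2m|T|$ single points, independently and uniformly at random. Call these the pieces.

The ratio of two points in different pieces is uniform on $G$. By Parseval, the mean square of $\check b$ on $G$ is $\langle b^2\rangle/N\ll\mathcal L^2/N$. Since $n^2\mathcal L^2/N=o(1)$, there is a choice for which $\sum\check b(a/a')^2\le1$, the sum being over pairs in different pieces.

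As $\check b(1)=v>1$, the pieces are then disjoint. Let $A$ be their union. The entries between different pieces form a matrix of norm at most $1$, so $\kappa(A)\le\kappa(T)+1$.

Let $w_1,\dots,w_{2m}$ be the averages of the standard Gaussian quantile function over the $2m$ equal subintervals of $(0,1)$. Define $f$ to be the translate of $w_ig$ on the $i$-th translate of $T$, and $0$ on the single points. Then $Q_b(f)=Q_b(g)+O(1)$. Label $A$ so that $f(a_1)\ge\dots\ge f(a_n)$.

Since $w_{2m+1-i}=-w_i$, the values of $f$ on $A$ consist of $|T|$ copies of each $w_i$ and fewer than $2|T|$ zeros. As $\eta\to0$, both $m$ and $n$ tend to infinity, and the empirical law of these values tends to the standard Gaussian law in the quadratic Wasserstein distance. The empirical law of $Z$ does so too, in mean square. The squared distance between the two empirical laws is $\|Z^\downarrow-f\|^2/n$. (See [BL] for these standard facts.) So for small enough $\eta$,
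$$\mathbb E\|Z^\downarrow-f\|^2\le\varepsilon^2n.$$

It follows that $\|f\|^2=n(1+O(\varepsilon))$ and
$$\mathbb E\big[(Z^\downarrow)^TDZ^\downarrow\big]=f^TDf+O(\varepsilon n\|D\|).$$
Now apply (3) and (14). $\square$

**Lemma 12.** *Let $x_0\le x\le q^{1/4}$. Each of the following holds for some nonempty $T\subset G$ with $|T|\le x$.*

(i) $-Q_b(\mathbf 1_T)\ge2\log_2x-2H(x)-O(\log_3x)$.

(ii) $-Q_b(\mathbf 1_T)\ge\frac14H(x)-O(1)$.

(iii) *$\kappa(T)\ll\log_2x$, and $Q_b(g)=2S_0(x)+S_1(x)+O(\log_3x)$ for some $g:T\to\{\pm1\}$.*

*Proof.* Put $y=\log x/(\log_2x)^2$ and $J=\lfloor\log_2x\rfloor$, so that $\prod_{p\le y}p^J\le x$. Let $\mathcal P$ be the set of primes $p\le y$ not dividing $q$, and let
$$B=\Big\{\prod_{p\in\mathcal P}p^{e_p}:0\le e_p<J\Big\}.$$

**(i)** Take $T=B$. For $p\in\mathcal P$, a proportion $1-1/J$ of the $u\in B$ have $pu\in B$. By (4) and (7),
$$-Q_b(\mathbf 1_B)\ge2\Big(1-\frac1J\Big)\sum_{p\in\mathcal P}\frac{\log p}p-O(1).$$
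The primes $p\le y$ that divide $q$ have product at most $x$, so their sum of $(\log p)/p$ is at most $H(x)$. Mertens' theorem now gives (i).

**(ii)** Let $d\mid q$. The Fourier transform of $\mathbf 1_{G_d}$ is supported on characters with $q^*\mid q/d$, and for these $\sum_{p\mid d}\ell_p\ge\log d$. By (5) and (7),
$$Q_\ell(\mathbf 1_{G_d})\ge\log d-\sum_{p\mid d}\frac{\log p}{p-1}\ge\tfrac12\log d-1.\tag{15}$$

Choose $d$ attaining $H(x)$. If $|G_d|\le x$, take $T=G_d$. Otherwise $d>x$, and a uniformly random $T\subset G_d$ of size $\lfloor x\rfloor$ satisfies
$$\mathbb E\,Q_\ell(\mathbf 1_T)=\frac{\lfloor x\rfloor-1}{|G_d|-1}\,Q_\ell(\mathbf 1_{G_d})\ge\frac x{2d}\,Q_\ell(\mathbf 1_{G_d}).$$
In both cases some $T$ has $Q_\ell(\mathbf 1_T)\ge\frac14H(x)-1$. Apply (4) and (7).

**(iii)** Let $\mathcal R$ be the set of odd primes $p\le y$ dividing $q$, and let $r$ be their product. For each $p\in\mathcal R$ choose $\omega_p\in G_p\setminus\{1\}$. Let $\Omega\subset G_r$ be the set of products of subsets of the $\omega_p$. These $2^{|\mathcal R|}$ products are distinct by the Chinese remainder theorem.

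Take $T=B\Omega$. Then $|T|\le r\max B\le x$. For $u,u'\in B$ and $\omega,\omega'\in\Omega$ we have two facts.

- If $u\omega\equiv ku'\omega'\pmod q$ with $1\le k\le\mathcal L^4$, then $u=ku'$ and $\omega=\omega'$. Indeed $u\equiv ku'\pmod{q/r}$, and both sides are less than $q/r$.
- If $u\omega/(u'\omega')\in G_{p^j}$ with $p^j\le\sqrt q$, then $u=u'$, and $\omega,\omega'$ differ at most in the factor $\omega_p$ (so not at all if $p\notin\mathcal R$). Indeed $u\equiv u'$ modulo $q/\operatorname{lcm}(p^j,r)\ge q^{1/4}$.

By the first fact with $k=1$, each element of $T$ has a unique representation $u\omega$. Define $g(u\omega)=(-1)^e$, where $e$ is the number of prime factors of $u$, with multiplicity, plus the number of factors $\omega_p$ in $\omega$.

The first fact also identifies all nonzero entries of $\check\sigma$ on $T$. The row sums are $O(\log_2x)$, and
$$Q_\sigma(g)=-2\Big(1-\frac1J\Big)\sum_{p\in\mathcal P}\frac{\log p}p.$$

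For each $p\in\mathcal R$, inserting or deleting $\omega_p$ defines a perfect matching of $T$. Matched points have opposite signs, and $\check\ell_p$ equals $(\log p)/(p-1)$ at their ratio. By the second fact, all other off-diagonal contributions to $\check\ell$ come from terms of (5) with $p^j>\sqrt q$. These total at most $2\mathcal L/\sqrt q$ per entry, hence $o(1)$ per row. So the off-diagonal row sums of $\check\ell$ are $O(\log_2x)$, and
$$Q_\ell(g)=-\sum_{p\in\mathcal R}\frac{\log p}{p-1}+o(1).$$

The same description and (6) show that every $f$ supported on $T$ satisfies
$$|\langle\rho\rangle_f|\le\sum_p\frac{4\log p}{p(p-1)}+o(1)\ll1.$$
Both claims in (iii) now follow from (4). $\square$

## 6. Proofs of Theorems 1–3

### Proof of Theorem 2

For bounded $n\ge3$ this is Lamzouri's theorem [L2] quoted in §1. So assume that $n$ exceeds a large absolute constant.

*Upper bound for $\beta^-$.* By (3), (10) and (14), every tuple satisfies $|\log(n!\,\delta)|\ll n\lambda(n)/\mathcal L$.

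*Lower bound for $\beta^-$.* Let $x_0\le x\le q^{1/4}$. Use Lemma 12(i) if $H(x)\le\frac12\log_2x$, and Lemma 12(ii) otherwise. With (10), this gives a set $T$ such that
$$|T|\le x,\qquad-Q_b(\mathbf 1_T)\ge\lambda(x)/13,\qquad\kappa(T)\ll\lambda(x).$$

Fix a small absolute $\varepsilon$, and take $\eta$ from Lemma 11. Let $x$ be the largest number in $[x_0,\eta n]$ with $\lambda(x)\le\varepsilon\mathcal L$. The error in Lemma 11 is then $O(1+\varepsilon\lambda(x))$, so $\beta^-\gg n\lambda(x)/\mathcal L$.

It remains to check that $\lambda(x)\gg\lambda(n)$. If $x=\eta n$, this follows from $H(\eta n)\ge\eta H(n)$. Otherwise continuity gives $\lambda(x)=\varepsilon\mathcal L\gg\lambda(n)$.

*Lower bound for $\beta^+$.* Apply Lemma 11 to the pattern of Lemma 12(iii) with $x=\sqrt n$. Since $\varepsilon$ may be arbitrarily small when $n$ is large, we obtain
$$\beta^+\ge\frac n{2v}\big(2S_0(n)+S_1(n)-o(\log_2n)\big)\tag{16}$$
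as $n\to\infty$, uniformly for $q\ge n^4$. The right side is $\gg n\log_2n/\mathcal L$.

*Upper bound for $\beta^+$.* Suppose first that $H(n)\le\sqrt{\mathcal L}$. By (10), the error in (14) is $O(n/\mathcal L)$. Lemma 8 then gives
$$\beta^+\le\frac n{2v}\big(2S_0(n)+S_1(n)+O(\mathcal E(n))\big)\ll\frac{n\log_2n}{\mathcal L}.\tag{17}$$

Otherwise $\log n>\sqrt{\mathcal L}$. By Lemma 5, the eigenvalues of $D$ lie in $[-\frac13,\theta]$ for some $0<\theta\ll(\log\mathcal L)/\mathcal L\ll(\log_2n)/\mathcal L$. They sum to zero, so the negative ones have total absolute value at most $n\theta$. Thus $\log\det\Sigma\ge-2n\theta$. Also
$$\phi_\Sigma\le(\det\Sigma)^{-1/2}(1+\theta)^{n/2}\phi_{(1+\theta)I}.$$
Integrating over the cone gives $n!\,P_\Sigma\le e^{3n\theta/2}$. Lemma 10 completes the proof. $\square$

### Proof of Theorem 3

Here $\mathcal E(n)=o(\log_2n)$ and $\lambda(n)=o(\mathcal L)$. By (3), (10) and (14),
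$$|\log(n!\,\delta)|\le(1+o(1))\frac{n\kappa(A)}{2\mathcal L}+O(q^{-1/5}).\tag{18}$$

**(a)** Combine (16) and (17), and use $2S_0(n)+S_1(n)=2\log_2n-S_1(n)+O(1)$.

**(b)** Lemmas 6 and 7 give $\kappa(A)\le(2+o(1))\log_2n$, so (18) gives the upper bound. For the lower bound, apply Lemma 11 to the set in Lemma 12(i) with $x=\sqrt n$, and let $\varepsilon\to0$.

**(c)** Let $q=p^\nu$ with $p$ fixed. Then $\rho=O(1)$. Applying (2) to each indicator in (5) gives, for $n$-sparse $f$,
$$0\le\langle\ell\rangle_f\le\log p\sum_{j\ge1}\min(1,2n/p^j)=\log n+O_p(1).$$
With Lemma 6 this yields $\kappa(A)\le(1+o(1))\log n$, and (18) gives the upper bound.

For the lower bound, let $d$ be the largest power of $p$ not exceeding $n/\log n$. By (4), (7) and (15), $-Q_b(\mathbf 1_{G_d})\ge(1-o(1))\log n$. Apply Lemma 11 with $T=G_d$, and let $\varepsilon\to0$. $\square$

### Proof of Theorem 1

We use the averaging argument of [HL] and [FHL]. Ties have probability zero, by Lemma 10 with two contestants. So for $m\le n$, the number $m!\,\delta(q;a_1,\dots,a_m)$ is the average of $n!\,\delta$ over the $n!/m!$ ways to insert $n-m$ further fixed classes into the ordering. Hence $\beta^\pm(q,n)$ is nondecreasing in $n$.

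Along any subsequence with $n>q^{1/4}$, Theorem 2 at $\lfloor q^{1/4}\rfloor$ therefore gives $\beta^\pm\to\infty$. Both growth conditions in Theorem 1 also fail along such a subsequence.

For $n\le q^{1/4}$, Theorem 2 shows that $\beta^-\to0$ exactly when $n\lambda(n)=o(\mathcal L)$. It also shows that $\beta^+\to0$ exactly when $n\log_2n=o(\mathcal L)$. The first condition implies the second. The second is equivalent to $n=o(\log q/\log_3q)$, because $\log_2n\sim\log_3q$ throughout $\sqrt{\mathcal L}\le n\le\mathcal L^2$. $\square$
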